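\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Threefolds of globally $F$-split type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal projective threefold of dense globally $F$-split type is of Calabi--Yau type if and only if some positive multiple of its anti-canonical divisor is effective.
\end{abstract}

\maketitle

\section{Introduction}

A normal projective variety in characteristic $p>0$ is globally $F$-split if its Frobenius map splits. A variety $X$ in characteristic zero is of dense globally $F$-split type if this holds for the reductions at a dense set of closed points of a model. Each splitting defines a log Calabi--Yau boundary on the reduction, but the boundary depends on $p$. Schwede and Smith asked whether $X$ itself is of Calabi--Yau type, that is, whether $(X,\Delta)$ is log canonical (lc) for some effective $\Delta\sim_\Q-K_X$ \cite[Question 7.1]{SS}. They asked the parallel question for globally $F$-regular type and Fano type.

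Both questions have positive answers for Mori dream spaces \cite{GOST}. Gongyo and Takagi \cite{GT} answered both for surfaces; the globally $F$-regular case for surfaces is also due to Okawa and to Hwang and Park. Later progress concerns mainly that case. Cascini, Kawakami and Takagi \cite{CKT} treated smooth threefolds with $-K_X$ nef, and Ajit and Apsley \cite{AA} gave a criterion in terms of $F$-signatures. Here we treat the $F$-split question in dimension three.

\begin{thm}\label{main}
Let $X$ be a normal projective threefold of dense globally $F$-split type over an algebraically closed field of characteristic zero. If $|-NK_X|\neq\emptyset$ for some $N>0$, then $X$ is of Calabi--Yau type.
\end{thm}

We do not assume that $K_X$ is $\Q$-Cartier, or that $-K_X$ has a Zariski decomposition. The non-vanishing hypothesis is necessary for the conclusion. We do not prove that it is automatic, and this is all that remains of the $F$-split question in dimension three. For surfaces it is automatic by \cite[Section 4]{GT}, so Theorem \ref{main} applied to $S\times\PP^1$ recovers the $F$-split theorem of \cite{GT}. For klt threefolds with $-K_X$ nef it is a theorem of M\"uller \cite{Mu}, which gives the following corollary.

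\begin{cor}
A projective klt threefold of dense globally $F$-split type with nef anti-canonical divisor is of Calabi--Yau type.
\end{cor}

Theorem \ref{main} comes from a uniform statement in positive characteristic.

\begin{thm}\label{mainp}
For every $N>0$ there are integers $N'$ and $p_0$ with the following property. Let $X$ be a globally $F$-split normal projective threefold over $\overline{\mathbb F}_p$, where $p>p_0$, and assume $|-NK_X|\ne\emptyset$. Then $(X,\frac1{N'}D)$ is lc for some $D\in|-N'K_X|$.
\end{thm}

The proof is divided according to the Iitaka dimension of $-K_X$. If $-K_X$ is not big, we move the problem to the base of the Iitaka fibration. The main obstacle is wild fibers, whose lc thresholds can have denominators divisible by $p$. When the generic fiber has $\chi(\cO)>0$, a periodicity argument bounds the denominators. Otherwise we replace the thresholds by smaller numbers defined by N\'eron models. The splitting, through the Hasse invariant, shows that these numbers are still large enough. If $-K_X$ is big, we lift complements from lc centers.

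The outline follows the theory of complements in characteristic zero \cite{PS,Bi2,FMX}, and the gluing of sections follows \cite{Fu,Ko}. Hasse invariants enter the canonical bundle formulas of \cite{DS,Ej} in a similar way. The vanishing theorem in Section \ref{fano} adapts ideas of \cite{HW,BK}. For related results on threefolds of Fano type in large characteristic, which we do not use, see \cite{Ji}.

\section{Preliminaries}

Until the proof of Theorem \ref{main} we work over $k=\overline{\mathbb F}_p$. An integer is \emph{bounded} if it has a bound depending only on the integers $I$ or $N$ in the statement. We always assume that $p$ exceeds a suitable bounded integer. \emph{Standard} coefficients are $1$ and the numbers $1-1/m$.

\subsection{Complements and splittings}
Let $K$ be a function field, and let $\omega_K$ be its line of top forms. Valuations are divisorial, with value group $\Z$. For $0\neq s\in\omega_K^{-n}$ with $n\neq0$, put
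$$a(v,s)=1-\operatorname{ord}_v(s)/n .$$
We call $s$ \emph{lc} if $a(v,s)\geq0$ for all $v$. In an extension of degree less than $p$, the number $a(v,s)$ is multiplied by the ramification index.

For a normal model $X$ of $K$ and a boundary $B$, put
$$R_n(X,B)=\{s\in\omega_K^{-n}\mid \dv_X s\geq nB\}\cup\{0\}.$$
An \emph{$n$-complement} is an lc element of $R_n(X,B)$. It is a \emph{bounded complement} if $n$ is bounded. Powers of complements are complements.

An element $\sigma\in\omega_K^{1-p}$ corresponds to a $p^{-1}$-linear map $\phi\colon K\to K$. We call $\sigma$ a \emph{splitting} if $\phi(1)=1$. Thus $X$ is globally $F$-split exactly when $R_{p-1}(X,0)$ contains a splitting. A splitting is lc, since $a(v,\sigma)<0$ would give $\phi(\cO_v)\subset\mathfrak m_v$. If $a(v,\sigma)=0$, then $\phi$ preserves $\cO_v$ and $\mathfrak m_v$, and the residue of $\sigma$ is a splitting.

\subsection{Birational geometry in dimension at most three}
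We use the following known results.
\begin{enumerate}
\item[(F1)] Log resolutions and $\Q$-factorial dlt modifications exist. An lc pair has a minimal model if $K+B$ is pseudo-effective, and an lc model if $K+B$ is big. The MMP with scaling terminates for klt pairs with big boundary \cite{CP,Bi1,BW,Wal,HNT}. Abundance holds for lc surfaces over any field \cite{Ta2}. Nef and big divisors on surfaces over $k$ are semi-ample \cite{Ar}.

\item[(F2)] If $-(K+B)$ is nef and big over the base of a contraction, then the non-klt locus has connected fibers \cite{NT}. This gives inversion of adjunction along $E$ when $(Y,E)$ is $\Q$-factorial and plt. A projective surface pair with $K+B\equiv0$ and disconnected non-klt locus is lc. If it is dlt, then $\lfloor B\rfloor$ consists of two disjoint sections of a $\PP^1$-fibration \cite{FW}.

\item[(F3)] On a surface of Fano type, $H^1(D)=0$ whenever $D-(K+B)$ is nef and big for some klt boundary $B$ \cite{ABL}. The relative version holds for birational morphisms of surfaces \cite[Theorem 10.4]{Ko}.

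\item[(F4)] Let $(Y,E)$ be $\Q$-factorial and plt. Then $E$ is normal \cite{HX}, and $\cO_Y(D)$ is Cohen--Macaulay for every Weil divisor $D$ \cite{HW}.
\end{enumerate}

By (F4) and the structure of plt surface germs, we have an exact sequence
\begin{equation}\label{res}
0\to\cO_Y(D-E)\to\cO_Y(D)\to\cO_E(\lfloor D|_E\rfloor)\to0,
\qquad \{D|_E\}\leq\Diff_E(0).
\end{equation}
If $D|_E$ is Cartier, then $D$ is Cartier near $E$, because a lift of a local generator has a $\Q$-Cartier zero divisor missing $E$.

On curves and surfaces we also use generalized pairs $(T,\Delta+M)$ \cite{BZ}, where $IM$ is base point free on some birational model. An $n$-complement is then a divisor $G\geq0$ such that $n(K_T+\Delta+G+M)\sim0$ and $(T,\Delta+G+M)$ is lc. Dlt models, the first assertion of (F2) and inversion of adjunction extend to these pairs: replace the sum of $M$ and a small ample divisor by a general effective divisor.

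\begin{lem}\label{plt}
Let $(X,B)$ be a klt pair of dimension at most three, projective over an affine base, with $L=-(K_X+B)$ ample. Suppose that $(X,B+G)$ is not lc for some effective $G\sim_\Q L$. Then there is a birational plt pair $(Y,E+B_Y)$ such that $-(K_Y+E+B_Y)$ is ample and
$$R_n(Y,E+B_Y)\subset R_n(X,B)\quad\text{for all }n.$$
Here $B_Y$ is the transform of $B$ with $E$ omitted, and $E$ is a prime divisor centered in the non-klt locus of $(X,B+G)$. The same holds for generalized surface pairs.
\end{lem}

\begin{proof}
On a log resolution $\pi$, let $B'$ be the crepant pullback of $B$. Write $\pi^*L\sim_\Q A+F$ with $A$ ample and $F\geq0$ small. After perturbing $F$, there is $0<t<1$ such that $\Gamma=B'+t\pi^*G+(1-t)F$ has one component $E$ of coefficient one, and all other coefficients are smaller. Add a general member of $|(1-t)A|_\Q$ to $\Gamma$ and push forward to $X$. This gives an lc Calabi--Yau pair whose only lc place is $E$.

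Let $(Y_0,E+B_{Y_0}+\Theta)$ be a dlt modification, and let $Y$ be the lc model of $(Y_0,E+B_{Y_0}+(1+\epsilon)\Theta)$. Sections of multiples of $A$ give elements of $R(Y_0,E+B_{Y_0})$ whose residues define a birational map of $E$. Hence $E$ is not contracted on $Y$.
\end{proof}

\section{Complements on surfaces}

Put $\Phi_I=\{1-r/m\mid r\in\frac1I\Z\cap[0,1],\ m\geq1\}$. If $\Delta$ has coefficients in $\Phi_I$ and $I\mid n$, then
\begin{equation}\label{round}
\{-n\Delta\}\leq\Delta,\qquad \lfloor(n+1)\Delta\rfloor\geq n\Delta .
\end{equation}
We recall three numerical facts, which do not depend on the characteristic (\cite[Proposition 4.9]{BZ}, \cite[Lemma 3.3, Theorem 1.10]{Bi2}). First, at a plt point of index $m$ on a curve in $\lfloor\Delta\rfloor$, the different has coefficient
\begin{equation}\label{diff}
\bigl(m-1+\textstyle\sum k_j\delta_j+k_0/I\bigr)/m .
\end{equation}
Here the $\delta_j$ are the coefficients of the other components through the point, and $k_j\geq1$ and $k_0\geq0$ are integers. Second, these coefficients lie in $\Phi_{I'}$ with $I'$ bounded. Third, generalized lc pairs on $\PP^1$ with coefficients in $\Phi_I$ and $\deg(K+\Delta+M)\leq0$ have bounded complements.

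\begin{lem}\label{spread}
Let $(T,B+M)$ be a projective generalized surface pair with $K_T+B+M\equiv0$. Suppose it is lc near an lc center $V$. Then it is lc in each of the following cases:
\begin{enumerate}
\item $M=0$;
\item $B\geq G$ for an effective ample $\Q$-divisor $G$ not containing $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Pass to a dlt model. Suppose a curve $C$ of coefficient one contains a zero-dimensional lc center near which the pair is lc. The different on $C$ has degree at most two, and has coefficient one at this point. So all its coefficients are at most one, and the pair is lc near $C$. Repeating this, we see that the pair is lc near the connected component of the non-klt locus containing $V$. Now apply (F2), to $B$ in case (1) and to $B-\epsilon G$ in case (2).
\end{proof}

\begin{lem}\label{local}
Let $(T,\Delta+M)$ be a projective generalized lc surface with coefficients in $\Phi_I$. Suppose that $x\in T$ is an lc center, or lies on a curve $C\subset\lfloor\Delta\rfloor$ with $(K_T+\Delta+M)\cdot C=0$. Then a bounded multiple of $K_T+\Delta+M$ is Cartier at $x$.
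\end{lem}

\begin{proof}
Let $x\in C$ be a plt point. The coefficients of the different on $C$ lie in a DCC set, and their sum lies in $\frac1I\Z\cap[0,2]$. So they lie in a finite set. By \eqref{diff}, $m$ is bounded and the $\delta_j$ lie in a finite set, as required.

If $x$ is an lc center, apply this to the exceptional curves of a dlt model. A bounded multiple of the pullback is Cartier along them, and it descends if $x$ is a rational singularity. Otherwise $x$ is simple elliptic or a cusp \cite[Section 3.3]{Ko}. Then $T$ is Gorenstein at $x$, the divisor $\Delta$ misses $x$, and $IM$ is free at $x$.
\end{proof}

\begin{prop}\label{surf}
Let $(T,\Delta+M)$ be a projective generalized lc surface with coefficients in $\Phi_I$ and log discrepancy function $h$. Assume that $L=-(K_T+\Delta+M)$ is ample, and that adding some effective $G\sim_\Q L$ makes the pair non-lc. If there is a zero-dimensional lc center, assume also that some splitting $\tau$ satisfies $a(w,\tau)\leq h(w)$ for all $w$. Then the pair has a bounded complement.
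\end{prop}

\begin{proof}
Suppose that a point $x$ is an lc center. By Lemma \ref{local}, $nL$ is Cartier at $x$ for a bounded multiple $n$ of $I$. Put $D=\lfloor nL\rfloor$. We have $\dv\tau\geq(p-1)\Delta$, and the map defined by $\tau$ preserves $\mathfrak m_x$. By \eqref{round}, $\mathfrak m_x\cO_T(D)$ is therefore a direct summand of
$$F^e_*\bigl(\mathfrak m_x\cO_T(D+\lfloor(p^e-1)nL\rfloor)\bigr).$$
Serre vanishing gives $H^1(\mathfrak m_x\cO_T(D))=0$. So $D$ has a section not vanishing at $x$, and it defines a complement by Lemma \ref{spread}.

Otherwise, by Lemma \ref{plt} and (F2), we may assume that the pair is plt and that $E=\lfloor\Delta\rfloor$ is a prime divisor. Then $E\simeq\PP^1$ has an $n$-complement, with $n$ a bounded multiple of $I$. On a log resolution $\pi\colon T'\to T$, let $E+\Delta'$ be the crepant boundary. Put
$$D'=-n(K_{T'}+E+M)-\lfloor(n+1)\Delta'\rfloor,\qquad D=\pi_*D'.$$
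Then
$$D'-E=K_{T'}+\{(n+1)\Delta'\}+M+(n+1)\pi^*L .$$
By \eqref{round}, a section of $D$ defines a divisor $\Delta^+\geq\Delta$ with $n(K_T+\Delta^++M)\sim0$. Its crepant pullback is at least $E+\lceil n\Delta'\rceil/n$, and $\lceil n\Delta'\rceil\geq\lfloor(n+1)\Delta'\rfloor$. Hence $\pi_*\cO(D'-E)=\cO(D-E)$.

Now (F3) gives $H^1(T',D'-E)=H^1(T,D-E)=0$. The complement on $E$ therefore lifts. The lift is lc near $E$ by inversion of adjunction, and lc everywhere by Lemma \ref{spread}.
\end{proof}

\begin{cor}\label{dp}
A projective klt surface $(T,\Delta)$ with standard coefficients and $-(K_T+\Delta)$ nef and big has a bounded complement.
\end{cor}

\begin{proof}
We may assume that $-(K_T+\Delta)$ is ample. For $p>42$, some log resolution lifts to $W(k)$ together with its boundary and exceptional curves \cite{KT}. Contracting the lifted exceptional curves gives a weak log del Pezzo pair with standard coefficients in characteristic zero. It has a bounded complement \cite[Theorem 1.7]{Bi2}. By semicontinuity on the resolution, $R_n(T,\Delta)$ contains some $s\ne0$ with $n$ bounded. Either $s$ is lc, or Proposition \ref{surf} applies.
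\end{proof}

\begin{prop}\label{index}
There is an even integer $d$ with the following property. Let $(T,B)$ be a projective dlt surface with standard coefficients and $K_T+B\equiv0$. Then $d(K_T+B)$ is Cartier. It is linearly trivial if $\lfloor B\rfloor\neq0$ or if $(p-1)(K_T+B)\sim0$.
\end{prop}

\begin{proof}
Suppose the pair is klt. Global ACC for surfaces \cite{Al}, applied after extracting a divisor of least log discrepancy, shows that it is $\epsilon$-lc for a universal $\epsilon>0$. The minimal resolution then has Picard number at most $128/\epsilon^5$ \cite{AM}, and its exceptional curves have self-intersection at least $-2/\epsilon$. This bounds the Cartier index.

If the order $r$ of $K_T+B$ is prime to $p$, then the associated cyclic cover is birational to a K3 or abelian surface. That surface has an automorphism of order $r$ acting faithfully on the $2$-form. Thus $r\leq66$, by \cite{Ke} for K3 surfaces and by the action on the Tate module for abelian surfaces.

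Now let $C$ be a component of $\lfloor B\rfloor$. A $(K_T+B-\epsilon C)$-MMP is crepant for $(T,B)$. So we may assume that $T$ is klt and has a Mori fiber space structure $f\colon T\to Z$ with $C$ relatively ample, and that $(T,B)$ is lc. By Lemma \ref{local} and adjunction, a bounded multiple $D$ of $K_T+B$ is integral, Cartier along $C$, and trivial on $C$.

If $Z$ is a point, then $H^1(D-C)=H^1(K_T+C-D)^\vee=0$ by (F3), so $D\sim0$. If $Z$ is a curve, then $D\sim f^*D_Z$ for a $\Q$-divisor $D_Z$ whose pullback to $C$ is principal. Since $\deg(C/Z)\leq2$, we get $2D\sim0$.
\end{proof}

\section{Frobenius splittings and the anti-canonical fibration}

Let $X$ be a normal projective variety with function field $K$. Let $B$ have standard coefficients, and let $\sigma\in R_{p-1}(X,B)$ be a splitting, with associated map $\phi$. Let $\cF\subset K$ be the field of ratios of elements of the same $R_n(X,B)$. A valuation is \emph{horizontal} if it is trivial on $\cF$. Otherwise it is \emph{vertical}, and restricts to $e(v/w)\,w$ for a valuation $w$ of $\cF$.

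\begin{lem}\label{field}
\begin{enumerate}
\item Let $0\neq s\in R_n(X,B)$. If every pole of $f\in K$ on $X$ is vertical or lies in the support of $\dv s-nB$, then $f\in\cF$. In particular, $\cF$ is algebraically closed in $K$.
\item The extension $K/\cF$ is separable, and $\sigma=\sigma_{\rm rel}\otimes\tau$, where $\tau$ is a splitting of $\cF$ and $\sigma_{\rm rel}$ is a splitting of the geometric generic fiber. A normal model of $K$ over $\cF$ on which $\sigma$ is regular is geometrically normal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every vertical prime divisor lies in the support of $\dv s'-n'B$ for some section $s'$. Hence $fs''$ is a section for a suitable section $s''$.

(2) For sufficiently divisible $n$, the map $\phi$ sends $R_{pn}$ to $R_n$. Since $\phi(s/s')=\phi(ss'^{p-1})/s'$, it preserves $\cF$, and its restriction defines $\tau$. Let $q=p^e$. Choose bases $(f_i)$ and $(g_i)$ of $\cF$ over $\cF^q$ with $\phi^e(f_ig_j)=\delta_{ij}$. Applying the maps $\phi^e(g_j\,\cdot)$ shows that the $f_i$ are independent over $K^q$, which is separability.

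The formula $c^{1/q}\mapsto\sum_i\phi^e(g_ic)\otimes f_i^{1/q}$ defines a retraction $\cO^{1/q}\to\cO\otimes_\cF\cF^{1/q}$ on any model on which $\sigma$ is regular. A direct summand of a normal domain is normal. For $q=p$ this retraction corresponds to $\sigma/\tau$, and its base change splits the geometric generic fiber.
\end{proof}

Part (2) remains true for a finite separable extension of $K$ and the algebraic closure of $\cF$ in it, because $\phi$ extends uniquely to both fields.

\begin{defi}
Let $s\in\omega_K^{-n}$ satisfy $\sigma^n/s^{p-1}\in\cF$. For a valuation $w$ of $\cF$, put $u(w)=w(\sigma^n/s^{p-1})/(n(p-1))$. A \emph{weight} of $s$ at $w$ is a number $\theta(w)$ such that
\begin{equation}\label{weight}
\theta(w)\geq u(w),\qquad a(v,s)\geq e(v/w)\,\theta(w)\ \text{ for all $v$ over $w$}.
\end{equation}
\end{defi}

For horizontal $v$ we have $a(v,s)=a(v,\sigma)\geq0$. For vertical $v$ we have $a(v,\sigma)=a(v,s)-e(v/w)u(w)$. Weights can be constructed after extending $K$ and $\cF$ by bounded degree: take the minimum of $\theta(w')/e(w'/w)$ over the extensions $w'$ of $w$.

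\begin{lem}\label{abelian}
Let $\Omega=\omega\wedge\beta$, where $\omega$ is a relative top form and $\beta\in\omega_\cF$. Assume $\sigma\Omega^{p-1}\in\cF$. Let $A$ be an abelian variety over $\cF$ with an invariant top form $\omega_A$, where either $\dim A=1$, or $\dim A=2$ and $\operatorname{trdeg}\cF=1$. Suppose that $(K,\omega)$ becomes birational over $\overline\cF$ to $(A,\omega_A)$ or to $(A\times\mathbb G_m,\omega_A\wedge dz/z)$. Then $\Omega$ has weights with bounded denominator such that
\begin{equation}\label{hasse}
0\leq a(w,\tau)\leq\theta(w)-u(w).
\end{equation}
If $A$ is given by $y^2=x^3+bx+c$ and $\omega_A=dx/y$, we can take
\begin{equation}\label{weier}
\theta(w)=a(w,\beta)-\min\{w(b)/4,\,w(c)/6\}.
\end{equation}
\end{lem}

\begin{proof}
After adjoining the $3$-torsion, which is an extension of bounded degree, $A$ has semistable reduction at $w$. Rescale $\omega$ and $\beta$, keeping $\Omega$ fixed, so that $\omega_A$ generates the invariant top forms of the N\'eron model. Put $\theta(w)=a(w,\beta)$. For an elliptic curve this is \eqref{weier} before rescaling.

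Let $H$ be the Hasse invariant of $(A,\omega_A)$. Then $\sigma_{\rm rel}=H^{-1}\omega^{1-p}$, so
$$\tau=H\cdot(\sigma\Omega^{p-1})\cdot\beta^{1-p}.$$
We have $w(H)\geq0$, because $H$ is the determinant of the $p$-th power map on the Lie algebra of the N\'eron model. This proves \eqref{hasse}.

For the second inequality in \eqref{weight}, multiply $\beta$ by a power of a uniformizer so that $\theta(w)=0$. Choose a finite extension $\cF'/\cF$ over which the birational identification is defined. We also require that, at every $w'$ over $w$, the variety $A$ has a projective semistable model whose relative canonical sheaf is generated by $\omega_A$. For $\dim A=1$ use the smooth or nodal Weierstrass model, and for $\dim A=2$ use \cite{Ku}. These models are lc with their special fibers. So if $\beta'\in\omega_{\cF'}$ has at most simple poles at all $w'$, then $\omega\wedge\beta'$ has at most simple poles at all valuations of $K\cF'$ over $w$.

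Let $\cO'$ be the normalization of a divisorial valuation ring $\cO$ in a finite extension, with Jacobson radical $\mathfrak r$. By duality, the forms with at most simple poles on $\cO'$ make up $\operatorname{Hom}_\cO(\mathfrak r,\omega_\cO)$, and the trace is evaluation at $1$. A uniformizer $t$ of $\cO$ is part of an $\cO$-basis of $\mathfrak r$. Hence the image of the trace is exactly $t^{-1}\omega_\cO$.

We can therefore choose $\beta'$ with $\operatorname{Tr}\beta'=\beta$. Applying the same fact to $K\cF'/K$ shows that $\Omega=\operatorname{Tr}(\omega\wedge\beta')$ has at most simple poles over $w$.
\end{proof}

\begin{prop}\label{curves}
Assume $\dim X\in\{2,3\}$ and $\operatorname{trdeg}_\cF K=1$. Let $F$ be the regular projective curve of $K/\cF$. Suppose that $(F,\frac1{p-1}\dv_F\sigma)$ is klt with standard coefficients. Then there is a projective generalized lc pair $(T,\Delta+M)$ with function field $\cF$, with $I=12$ and coefficients in $\Phi_{12}$, such that:
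\begin{enumerate}
\item $-(K_T+\Delta+M)$ is ample;
\item its log discrepancies $h$ satisfy $a(w,\tau)\leq h(w)$;
\item for $12\mid n$ we have $R_n(X,B)\simeq H^0(T,\lfloor-n(K_T+\Delta+M)\rfloor)$, and $n$-complements on $T$ give $n$-complements of $(X,B)$.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $F$ is smooth by Lemma \ref{field}. The given pair on it is Calabi--Yau of index $r\in\{1,2,3,4,6\}$. Its cyclic cover of degree $r$ is a curve of genus one over $\cF$. Let $\omega$ be a regular $1$-form on this cover, and put $\Omega=\omega\wedge\beta$. Then $\Omega^r\in\omega_K^r$, and Lemma \ref{abelian} gives weights $\theta(w)\in\frac1{12}\Z$.

For $12\mid n$, every element of $R_n$ has the form $f\Omega^{-n}$ with $f\in\cF$. Horizontal divisors impose no condition on $f$. A vertical divisor $D$ over $w$, with coefficient $1-\rho$ in $B$, imposes the condition
$$w(f)\geq-n\ell_D,\qquad \ell_D=(\rho-a(D,\Omega))/e(D/w).$$
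Choose a smooth projective model $T'$ of $\cF$ on which all these $w$ are divisors. For a prime divisor $w$ on $T'$, let $\ell_w$ be the minimum of the $\ell_D$ over $w$.

There may be finitely many $w$ over which no $D$ lies. At each of these, $-w(f)/n$ is bounded above on $\bigcup R_n$, because $-K_X$ is dominated by a Cartier divisor. Take $\ell_w$ larger than this bound. Then $L'=\sum\ell_ww$ is big and $R_n=H^0(\lfloor nL'\rfloor)$. Let $(T,L)$ be the ample model of $L'$. Over every prime divisor of $T$ there lies a divisor of $X$.

Define $\Delta$ by $\Delta+L=\sum(1-\theta(w))w$. Let $12M$ be the moving part of the linear system spanned by $b^3$ and $c^2$. By \eqref{weier}, $12(K_T+\Delta+L+M)\sim0$, and the log discrepancies of $(T,\Delta+M)$ are $h(w)=\theta(w)+w(L)$. Since $\sigma$ is a section, $w(L)\geq-u(w)$. So \eqref{hasse} gives (2), and the pair is lc.

Let $w$ be a divisor on $T$, and let $D$ attain $\ell_w$. Write $e=e(D/w)$. Then $eh(w)\leq\rho$ by \eqref{weight}, and $eh(w)-\rho\in\frac1{12}\Z$. As $\rho$ is $0$ or $1/m$, we get $1-h(w)\in\Phi_{12}$.

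Finally, if $L+\frac1n\dv f$ is a complement, then $w(f)\leq n\theta(w)$ for all $w$. So $f\Omega^{-n}$ is lc by \eqref{weight}.
\end{proof}

\begin{prop}\label{surfaces}
Assume $\dim X=3$, $B=0$ and $\operatorname{trdeg}\cF=1$. Then every nonzero $g\in R_N(X,0)$ has weights with bounded denominator.
\end{prop}

\begin{proof}
Adjoin to $K$ a form $\Omega$ with $\Omega^{-N}=g$. Let $\tilde K$ be the resulting field, and let $\tilde\cF$ be the algebraic closure of $\cF$ in it. Fix a point $w$ of the smooth projective curve $\tilde T$ of $\tilde\cF$. Take a smooth projective model of $\tilde K$ over $\tilde T$ on which $\dv\Omega$ and the reduced fiber $S$ over $w$ have simple normal crossings. The horizontal poles $P$ of $\Omega$ are simple.

On the generic fiber, the zeros of $\Omega$ lie over $\dv g$ or over valuations exceptional over $X$. Applying Lemma \ref{field}(1) to characteristic polynomials shows that a function on this fiber with poles only there is constant. So $K+P$ has Iitaka dimension zero on the generic fiber.

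Let $f\colon(Y,P+S)\to\tilde T$ be a $\Q$-factorial dlt relative minimal model, with generic fiber $F$. By abundance, $\dv_F\Omega=-P|_F$. Near $S$, the divisor $\dv\Omega+P+S$ is vertical and $f$-nef. Hence, near $S$,
\begin{equation}\label{fiber}
\dv\Omega+P+S=\theta f^*w\quad\text{for some }\theta\in\Q .
\end{equation}
Since $(Y,P+S)$ is lc, $\theta$ satisfies the second inequality in \eqref{weight}. It satisfies the first because $\sigma$ is lc along $S$. Note also that $\chi(\cO_F)\leq2$.

\emph{Case 1: $\chi(\cO_F)>0$.} Apply Proposition \ref{index} to the components of $S$. By \eqref{res}, $d(K_Y+P+S)$ is Cartier near $S$. So $d\theta f^*w$ is Cartier, and it is numerically trivial on $S$. For $j\in\Q$ and $0<\epsilon\ll1$, put
$$\mathcal G_j=\cO_Y(-\lceil jf^*w\rceil)\big/\cO_Y(-\lceil(j+\epsilon)f^*w\rceil).$$
Tensoring with a numerically trivial line bundle preserves Euler characteristics. Thus $j\mapsto\chi(\mathcal G_j)$ has the periods $1$ and $d\theta$. By flatness,
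$$\sum_{0\leq j<1}\chi(\mathcal G_j)=\chi(\cO_F)\in\{1,2\}.$$
The order of $d\theta$ in $\Q/\Z$ divides this sum, so $2d\theta\in\Z$.

\emph{Case 2: $\chi(\cO_F)\leq0$.} By Lemma \ref{field}, $F$ is geometrically normal, and the relative form $\omega$ defined by $\Omega$ is geometrically lc. Let $Z$ be the minimal resolution of the geometric generic fiber. Then $\chi(\cO_Z)\leq\chi(\cO_F)\leq0$, and $\dv_Z\omega=-P_Z$ with $P_Z$ reduced and effective. If $P_Z=0$, then $Z$ is abelian, so $F$ is a torsor under an abelian surface.

If $P_Z\ne0$, then $Z$ is ruled over a curve of positive genus. By adjunction, the horizontal part of $P_Z$ is a disjoint union of elliptic curves, of total degree two over an elliptic base. The residues of $\omega$ at the two points of a fiber are opposite, whereas a free involution of an elliptic curve preserves $1$-forms. So there are two sections, and $\omega=\omega_A\wedge dz/z$, where $\omega_A$ is the residue along one of them. Since $\chi(\cO_Z)=0$, the singularities are rational and the sections are not contracted. They come from $P|_F$, so they are defined over an extension of degree at most two.

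In both situations Lemma \ref{abelian} supplies a weight with bounded denominator.
\end{proof}

\section{Log canonical Fano threefolds}\label{fano}

\begin{lem}\label{relvan}
Let $(Y,E)$ be a $\Q$-factorial plt threefold. Let $\pi\colon Y\to Z$ be a contraction such that $E$ and $-(K_Y+E)$ are $\pi$-ample and $\dim\pi(E)>0$. Then $R^1\pi_*\cO_Y(K_Y+A)=0$ for every $\pi$-ample Weil divisor $A$.
\end{lem}

\begin{proof}
We argue as in \cite{HX}. Let $(Y',E'+B')$ be a $\Q$-factorial plt pair with standard coefficients, projective over an affine base, with ample anti-log canonical divisor. By \eqref{res} and Serre vanishing, $R_{q-1}(Y',E'+B')\to R_{q-1}(E',\Diff)$ is surjective for $q=p^e\gg0$. So a splitting of $(E',\Diff)$ yields a splitting of $(Y',E'+B')$ over a neighborhood of the image of $E'$.

Every positive-dimensional fiber meets $E$, so we work near a point $z\in\pi(E)$. Apply Lemma \ref{plt} to $(E,\Diff)$ over its Stein factorization, with $G$ non-klt only over a chosen point above $z$. The resulting boundary curve is a klt log Fano $\PP^1$ with standard coefficients. It is globally $F$-regular for $p>5$ \cite{Wat}. Lifting twice shows that $Y$ is $F$-split over a neighborhood of $z$. There $\cO_Y(K_Y+A)$ is a direct summand of $F^e_*\cO_Y(K_Y+p^eA)$, and Serre vanishing finishes the proof.
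\end{proof}

\begin{prop}\label{pltfano}
Let $(Y,E)$ be a projective plt threefold, with $E$ a prime divisor and $L=-(K_Y+E)$ ample. Then $(Y,E)$ has a bounded complement.
\end{prop}

\begin{proof}
Replace $Y$ by a small $\Q$-factorialization on which $-E$ is relatively nef. By Corollary \ref{dp}, $(E,\Diff)$ has an $n$-complement with $n$ bounded. Any lift of it is lc near $E$, and then lc everywhere by (F2). By \eqref{res}, it suffices to prove that $H^1(Y,K_Y+mL)=0$ for $m=n+1$.

Choose $\Theta\sim_\Q L$ with $(Y,E+\Theta)$ plt. Run the MMP for $K_Y+\Theta\sim_\Q-E$ with scaling of $L$. We obtain models $Y=Y_0,\dots,Y_r$ and numbers $0=t_0<t_1\leq\dots\leq t_{r+1}$ such that $mL-tE$ is nef on $Y_i$ for $t_i\leq t\leq t_{i+1}$. The extremal contraction $\pi_i$ of $Y_i$ is $E$-positive and $(mL-t_{i+1}E)$-trivial, and $\pi_r$ is of fiber type.

Each $\pi_i$ is $(K+E)$-negative, and $E$ is never contracted by a birational step. So $(Y_i,E)$ is plt. Moreover $L|_E$ stays big and $(E,\Diff(\Theta))$ is klt Calabi--Yau, so $E$ is of Fano type on every $Y_i$.

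For $t>0$ put $D_t=K+mL-(\lceil t\rceil-1)E$. We show by descending induction that $H^1(Y_i,D_t)=0$ for positive $t\in[t_i,t_{i+1}]$.

First let $t=t_{i+1}$. Then $D_t\equiv_{\pi_i}K+\lambda E$ with $0<\lambda\leq1$. Unless $\pi_i$ maps to a point, Lemma \ref{relvan} gives $R^1\pi_{i*}\cO(D_t)=0$. If $\pi_i$ is of fiber type, then also $\pi_{i*}\cO(D_t)=0$. If $\pi_i$ is birational, then $\pi_{i*}\cO(D_t)$ is reflexive; for a divisorial contraction this holds because the discrepancy over $(Y_{i+1},\lambda E)$ exceeds $-1$. By the Leray spectral sequence, $H^1(Y_i,D_t)$ then injects into $H^1(Y_{i+1},D_t)=0$.

Suppose $\pi_r$ maps to a point. For every Weil divisor $D$, at least one of $D+L$ and $-D$ is ample. We have
\begin{align*}
\lfloor D|_E\rfloor&=K_E+(\Diff-\{D|_E\})+(D+L)|_E,\\
K_E-\lfloor D|_E\rfloor&=K_E+\{D|_E\}-D|_E .
\end{align*}
So $H^1(E,\lfloor D|_E\rfloor)=0$ by (F3) and duality. Hence $H^1(D-jE)\to H^1(D)$ is surjective for all $j\geq0$. Its source vanishes for $j\gg0$, since $E$ is ample.

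It remains to cross an integer $j\geq1$ with $t_i\leq j<t_{i+1}$. The divisor $(mL-jE)|_E$ is nef. It is big, being a positive combination of $L|_E$ and the nef divisor $(mL-t_{i+1}E)|_E$. By \eqref{res} and (F3), $H^1(D_j-E)\to H^1(D_j)$ is surjective. This completes the induction, and small $t$ gives the required vanishing.
\end{proof}

\begin{prop}\label{lcfano}
Let $(Z,S_Z)$ be a projective lc threefold with $S_Z$ reduced, possibly zero, and with $L=-(K_Z+S_Z)$ ample. Suppose that $R_{p-1}(Z,S_Z)$ contains a splitting $\sigma$, and that some lc center has dimension at most one. Then $(Z,S_Z)$ has a bounded complement.
\end{prop}

\begin{proof}
Let $W$ be an lc center of least dimension. There is a $\Q$-factorial dlt modification $\pi\colon(Y,S)\to Z$ such that $S_W=\pi^{-1}(W)$ is a union of components of $S$. Indeed, start from a dlt modification on which the sum $S'$ of the components over $W$ is nonzero. Run a $(K+S-\epsilon S')$-MMP over $Z$. Then $-S'$ is relatively nef, so $S'$ is a union of fibers. Now take a dlt modification again.

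We also write $L$ for $-(K_Y+S)$. Each stratum of $S$ carries its different, which has standard coefficients, and a splitting given by the residue of $\sigma$. For even $n$, a \emph{compatible system} consists of elements $s_i\in R_n(S_i,\Diff)$, one for each component $S_i$ of $S_W$, whose residues agree on the double curves.

\emph{Step 1: every compatible system lifts to $R_n(Y,S)$.} By (F4), the sheaf $\cO_Y(nL)/\cO_Y(nL-S_W)$ is $S_2$. So the system is a section $\bar s$ of this sheaf.

Near a point of $W$, choose $e$ such that the Cartier index of $p^enL$ on $Z$ is prime to $p$. Take the corresponding index one cover $\tilde Z$, and let $\tilde Y$ be the normalization of $Y$ in its function field. Then $\bar s^{p^e}$ becomes a regular eigenfunction on the reduced preimage of $S_W$. This preimage is a union of fibers of $\tilde Y\to\tilde Z$, and these fibers are connected. So a Frobenius power of the function descends, and it extends to an eigenfunction on $\tilde Z$.

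Thus, for a large power $q$ of $p$, $\bar s^q$ is a section of $\cO_Z(qnL)/\pi_*\cO_Y(qnL-S_W)$. By Serre vanishing it lifts to $R_{qn}(Y,S)$ when $q\gg0$. The iterated splitting maps $R_{qn}$ to $R_n$ and is compatible with $S_W$. It sends this lift to a lift of $\bar s$.

\emph{Step 2: some compatible system of bounded degree has lc residue on a minimal stratum $V\subset S_W$.} Note that $S_W$ is connected, and that all strata in it map onto $W$.

Suppose $\dim V=2$. Then $S_W=V$ and $(V,\Diff)$ is klt. If $W$ is a point, then $\sigma$ trivializes $(p-1)(K_V+\Diff)$, and Proposition \ref{index} applies. If $W$ is a curve, use Proposition \ref{curves} and complements on $\PP^1$.

Suppose $\dim V=0$. By (F2), every component of $S_W$, and every double curve in it, contains a zero-dimensional stratum. By Proposition \ref{index}, each $R_d(S_i,\Diff)$ is a line. Choose the generator with residue $1$ at one such stratum. By the residue theorem along the connected boundary of $S_i$, it has residue $1$ at all of them. These generators are compatible.

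Suppose $\dim V=1$ and that $S_W$ has no zero-dimensional stratum. If $W$ is a point, the reduced boundary of each $S_i$ is one curve, or two sections of a $\PP^1$-fibration. If $W$ is a curve, then $L$ defines a $\PP^1$-fibration $S_i\to W_i$, and the reduced boundary is horizontal of degree one or two. Whenever the reduced boundary has degree two over such a fibration, we get a \emph{link}: an isomorphism between the two curves, or an involution of a single curve. By the residue theorem on the fibers, links preserve the residues of sections of even degree. Hence they preserve the differents and the splittings.

Conversely, let $d\mid n$. Then sections of degree $n$ on the boundary curves of $S_i$ that respect the link extend to $S_i$. If $W$ is a point, this follows from Proposition \ref{index}. If $W$ is a curve, the sections descend to a rational section on $W_i$. Multiply it by the generator on the generic fiber that has residue $1$. The resulting form $s_i$ has $\dv s_i-n\Diff$ vertical and numerically trivial over $W_i$. So this divisor is a pullback from $W_i$. It is effective because its restriction to the boundary is effective.

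All double curves in $S_W$ are joined to $V$ by links. It therefore suffices to find a bounded complement on $V$ that is invariant under the group $\Gamma$ of automorphisms obtained by composing links.

If $W$ is a point, then $V$ is an elliptic curve or a $\PP^1$ with three or four marked points. So $\Gamma$ acts on the line $R_{12}(V,\Diff)$ through a group of bounded order.

If $W$ is a curve, then $V\simeq\PP^1$. The group $\Gamma$ is finite, being a finitely generated subgroup of $\mathrm{PGL}_2(k)$. It has no element of order $p$. Indeed, a regular section of $\omega^{1-p}$ invariant under $z\mapsto z+1$ has the form $(c_0+c_1(z^p-z))(dz)^{1-p}$. This has no term $z^{p-1}$, so it is not a splitting. Hence $(V,\Diff)$ is the crepant pullback of a log Fano pair on $V/\Gamma$ with standard coefficients. We pull back a bounded complement of that pair.

\emph{Step 3: a lift $s$ of this system is lc.} Write $\frac1n\dv s=S+G$. By inversion of adjunction and Lemma \ref{spread}, the residue of $s$ is lc on a component $S_i\supset V$. So $(Y,S+G)$ is lc near $S_i$. Lemma \ref{spread} then applies to every component of $S$ that meets $S_i$. Since $S$ is connected by (F2), the pair is lc near $S$. Applying (F2) to $(Y,S+(1-\epsilon)G)$ shows that it is lc everywhere.
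\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{mainp}]
Fix a splitting $\sigma\in R_{p-1}(X,0)$ and a nonzero $g\in R_N(X,0)$. We must find a bounded complement, so we may assume that $g$ is not lc. Put $\kappa=\operatorname{trdeg}\cF$. Then $\kappa\neq0$, since otherwise $g^{p-1}$ would be a scalar multiple of $\sigma^N$.

\emph{Case $\kappa=1$.} Let $T$ be the smooth projective curve of $\cF$. Over each point of $T$ there lies a divisor of $X$, by the negativity lemma. So for $q=p^e$, the $q^{-1}$-linear maps defined by $R_{q-1}$ preserve the local rings of $T$. This embeds $R_{q-1}$ into $H^0(T,(1-q)K_T)$. As $\dim R_{q-1}\geq2$ for large $q$, we get $T\simeq\PP^1$.

By Proposition \ref{surfaces}, $g$ has weights $\theta(w)\in\frac1I\Z$ with $I$ bounded. We have $\theta(w)\geq u(w)$ and $\sum_wu(w)=0$. So we can choose $x_w\in\frac1I\Z$, almost all zero, such that
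$$\min\{\theta(w),0\}\leq x_w\leq\theta(w),\qquad\sum_wx_w=0 .$$
Take $f\in\cF$ with $\dv f=I\sum x_ww$, and put $s=f^Ng^I$. Both $g$ and $\sigma$ are regular on $X$, and $x_w\geq\min\{u(w),0\}$. Hence $s\in R_{NI}(X,0)$. It is lc because $x_w\leq\theta(w)$.

\emph{Case $\kappa=2$.} By Lemma \ref{field}(1), every closed point of the curve $F$ of $K/\cF$ is a divisor on $X$ outside $\dv\sigma$. So $\dv_F\sigma=0$, and Proposition \ref{curves} applies. The section $g^{12}$ gives an effective divisor on $T$, which makes $(T,\Delta+M)$ non-lc because $g$ is not lc. Proposition \ref{surf} gives a bounded complement on $T$, and hence on $X$.

\emph{Case $\kappa=3$.} Choose a multiple $m$ of $N(p-1)$ such that $|-mK_X|$ is birational. On a log resolution, write $\frac1m\dv s=\Gamma+M_s$ for $s\in R_m$, where $\Gamma$ is fixed and the divisors $mM_s$ form a free linear system. Since $\sigma$ is lc, $\Gamma$ has coefficients at most one. By \cite{Ta1}, there is an effective $M'\sim_\Q M_s$ such that $\Gamma+2M'$ is sub-lc. So $\Gamma+M'$ has the same lc places as $\Gamma$.

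Push $\Gamma+M'$ forward to $X$, and take a dlt modification $(Y,S+\Theta)$ with $S$ the reduced part. Each component of $S$ is an lc place of $\Gamma$, so $R_m(Y,S)=R_m(X,0)$. Thus $\Theta\sim_\Q-(K_Y+S)$ is big, and $g$ and $\sigma$ belong to $R(Y,S)$.

Let $Z$ be the lc model of $(Y,S+(1+\epsilon)\Theta)$, and let $S_Z$ be the image of $S$. Then $(Z,S_Z)$ is lc, $-(K_Z+S_Z)$ is ample, and
$$R(Z,S_Z)=R(Y,S)\subset R(X,0).$$
If $(Z,S_Z)$ is klt, apply Lemma \ref{plt} to the divisor of $g$, and then Proposition \ref{pltfano}. If it is plt but not klt, then $S_Z$ is prime by (F2), and Proposition \ref{pltfano} applies directly. Otherwise Proposition \ref{lcfano} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N'$ and $p_0$ be given by Theorem \ref{mainp}. We may assume $N\mid N'$. Suppose that $(X,\frac1{N'}D)$ is not lc for a general $D\in|-N'K_X|$. By Bertini's theorem on a log resolution of this linear system, there is a divisor $E$ over $X$ such that $\operatorname{ord}_E(s)>N'$ for all nonzero $s\in R_{N'}(X,0)$.

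Spread out $X$, the resolution, $E$, and bases of $R_N$ and $R_{N'}$ over a finitely generated $\Z$-algebra $A$. After shrinking $\operatorname{Spec}A$, these bases reduce to bases on every geometric fiber, the inequality along $E$ persists, and all positive residue characteristics exceed $p_0$. By hypothesis, some closed geometric fiber is globally $F$-split. It has $|-NK|\neq\emptyset$ but no $N'$-complement, contradicting Theorem \ref{mainp}. Hence $(X,\frac1{N'}D)$ is log Calabi--Yau.
\end{proof}

\end{document}
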